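# Exact Rashba Ring and Stability Diagram of Photonic Superfluids in Birefringent Cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Hamiltonian of a microcavity with TE-TM splitting and linear birefringence is, in a moving frame, an exact weighted square of a Rashba operator. This allows us to decide the stability of every homogeneous polariton flow, for any direction, polarization and density. A flow is dynamically stable if and only if it lies on the lower branch and outside two explicit discs of reciprocal space. For attractive or vanishing inter-spin interaction, we obtain the Landau criterion at all wavelengths in closed form. Inside the discs, the ground state at fixed momentum is a texture whose velocity is locked to a single value. Its excess energy is proportional to the side of the sample, so that domain walls are optimal up to a constant factor.

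---

Planar microcavities have become a standard setting for non-Abelian gauge fields acting on light. Terças, Flayac, Solnyshkov and Malpuech [1] showed that the TE-TM splitting and the birefringence compensate at two "magic" wave-vectors $\pm\mathbf k_*$, around which the spin-orbit coupling (SOC) takes the Rashba form. The band geometry near these points and the action of the gauge field have since been measured [2,3], and the field has recently been shown to assist beam canalization [4]. In these works the gauge description rests on an expansion around $\mathbf k_*$.

Less is known about the interacting fluid. The condensate at rest was treated in Ref. [5]. For flows along the crystallographic axis, Ref. [1] used long-wavelength expansions and numerical calculations to find two critical wave-vectors $k_{c1}<k_*<k_{c2}$ and a decay into stripes and domain walls. For atomic condensates with isotropic Rashba SOC, Zhu, Zhang and Wu [6] found numerically that flows inside the Rashba ring are unstable, and computed the Landau velocity. Ozawa, Pitaevskii and Stringari [7] related the instability of Raman-coupled gases to a negative effective mass. These results leave open oblique flows in a cavity, stability at all wavelengths and beyond linear order, the exact Landau threshold, and the energy of the textured states.

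In this Letter, we address these questions analytically in the model of Ref. [1], with no expansion in the momentum, the SOC or the interactions. We obtain i) an exact Rashba factorization of the Hamiltonian, ii) the dynamical stability diagram of all homogeneous flows, iii) the Landau criterion for attractive or vanishing inter-spin interaction, and iv) upper and lower bounds of the same order on the energy of the textured states.

We set $\hbar=1$ and describe the circular components $\Psi=(\psi_+,\psi_-)^T$ by
$$
i\partial_t\Psi=\left[H_0(-i\nabla)+gn+g_sS_z\sigma_z\right]\Psi, \tag{1}
$$
where $n=\Psi^\dagger\Psi$ and $\mathbf S=\Psi^\dagger\boldsymbol\sigma\Psi$. The intra- and inter-spin constants obey $\alpha_1>|\alpha_2|$, so $g=(\alpha_1+\alpha_2)/2$ and $g_s=(\alpha_1-\alpha_2)/2$ are positive. With $x$ along the crystallographic axis, and up to the labelling of $\psi_\pm$, the Hamiltonian of Ref. [1] is
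$$
H_0(\mathbf k)=ak^2+\beta\left[(k_x^2-k_y^2-k_*^2)\sigma_x+2k_xk_y\sigma_y\right]. \tag{2}
$$
Here $a=1/2m>\beta>0$ and $\mathbf k_*=\sqrt{\Omega/2\beta}\,\mathbf e_x$, with $\Omega>0$ the static splitting. We define the longitudinal and transverse masses by $a_\ell=a+\beta=1/2m_\ell$ and $a_t=a-\beta=1/2m_t$. The two branches are
$$
\epsilon_\pm=ak^2\pm\beta R,\qquad R=|\mathbf k-\mathbf k_*|\,|\mathbf k+\mathbf k_*|.
$$
Integrals are taken over a periodic square of side $L$, while statements about spectra refer to all real wave-vectors. We consider smooth solutions, which conserve the particle number $N$, the momentum $\mathbf P$ and the energy $E=\int(\Psi^\dagger H_0\Psi+gn^2/2+g_sS_z^2/2)$.

Let us begin with a single particle. Define
$$
k_c=\frac{ak_*}{\sqrt{a_\ell a_t}},\qquad \kappa=\frac{\beta k_*}{\sqrt{a_\ell a_t}},\qquad v_c=2\sqrt{a_\ell a_t}\,k_*,
$$
and $\mathbf k_c=k_c\mathbf e_x$. Then, for every $\mathbf k$,
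$$
H_0-v_ck_x+ak_*^2=D\,(a+\beta\sigma_x)\,D,\qquad D=\boldsymbol\sigma\cdot(\mathbf k-\mathbf k_c)+\kappa. \tag{3}
$$
To verify this, put $\mathbf q=\mathbf k-\mathbf k_c$, so that
$$
D^2=q^2+\kappa^2+2\kappa\,\boldsymbol\sigma\cdot\mathbf q,\qquad 
D\sigma_xD=(q_x^2-q_y^2+\kappa^2)\sigma_x+2q_xq_y\sigma_y+2\kappa q_x .
$$
The two sides of Eq. (3) agree term by term because $a\kappa=\beta k_c$, $k_c^2-\kappa^2=k_*^2$, $v_c=2(ak_c-\beta\kappa)$ and $v_ck_c=2ak_*^2$.

The operator $D^2=(\mathbf q-\mathbf A)^2-\kappa^2$ is minimally coupled to the non-Abelian potential $\mathbf A=-\kappa(\sigma_x,\sigma_y)$. In the frame moving at $v_c$, the left side of Eq. (3) lies between $a_tD^2$ and $a_\ell D^2$ at all momenta. Its minima therefore form an exactly degenerate ring, $|\mathbf k-\mathbf k_c|=\kappa$. A mirror ring surrounds $-\mathbf k_c$. Each ring is the cavity counterpart of Hamilton's circle of contact on the Fresnel surface [8]. The ring is not centred on the magic point, and it cuts the axis at
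$$
k_c-\kappa=k_*\sqrt{m_\ell/m_t}=k_{c1},\qquad k_c+\kappa=k_*\sqrt{m_t/m_\ell}=k_{c2}.
$$
The two thresholds of Ref. [1] are thus the ends of one diameter, and they have the same group velocity $v_c$.

We now turn to the homogeneous flows $\Psi=e^{i(\mathbf k\cdot\mathbf r-\mu t)}\Psi_0$ of density $n_0>0$. From here on, $\mathbf q$ is measured from $\mathbf k$. Let
$$
G(\mathbf q)=H_0(\mathbf k+\mathbf q)+gn_0+g_sS_z\sigma_z-\mu .
$$
Stationarity means $G(0)\Psi_0=0$, and we call $\Delta$ the other eigenvalue of $G(0)$. Linearly polarized flows have $\Delta=2\beta R$ on the lower branch and $\Delta=-2\beta R$ on the upper one. If $S_z\ne0$, the total effective field is parallel to $\mathbf S$ and has $z$ component $g_sS_z$. It then equals $g_s\mathbf S$, and $\Delta=-2g_sn_0$. These cases exhaust the homogeneous flows, and their stability is as follows.

*At any density, the Bogoliubov spectrum is real for all $\mathbf q$ if and only if the flow is on the lower branch and*
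$$
|\mathbf k-\mathbf k_c|\ge\kappa\quad\text{and}\quad|\mathbf k+\mathbf k_c|\ge\kappa. \tag{4}
$$
*When both inequalities are strict, the flow is also nonlinearly stable.*

To prove this, rotate the axes and the spinor by the polarization angle $\eta$, so that $\Psi_0=(\sqrt{n_+},\sqrt{n_-})^T$. The indices 1 and 2 will denote components along and across the polarization axis. Then $G(0)$ is real, and
$$
\begin{aligned}
G(\mathbf q)={}&G(0)+a(2\mathbf k\cdot\mathbf q+q^2)+\beta(2k_1q_1-2k_2q_2+q_1^2-q_2^2)\sigma_x\\
&+2\beta(k_1q_2+k_2q_1+q_1q_2)\sigma_y .
\end{aligned}\tag{5}
$$
On the lower branch, with $R>0$, we have $G(0)=\Delta(1-\sigma_x)/2$, and the group velocity is $\mathbf v=2(a_\ell k_1,a_tk_2)$. Write an arbitrary field as $\psi_\pm=e^{i(\mathbf k\cdot\mathbf r-\mu t)}(\phi_1\mp i\phi_2)/\sqrt2$, which gives $S_x=|\phi_1|^2-|\phi_2|^2$ and $S_y+iS_z=2\phi_1^*\phi_2$. Consider the conserved quantity
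$$
\mathcal F_{\mathbf k}=E-\mu N-\mathbf v\cdot(\mathbf P-N\mathbf k)+\tfrac12gn_0^2L^2 .
$$
Inserting Eq. (5) and completing squares in the manner of Bogomolny [9], we find the exact expression
$$
\begin{aligned}
\mathcal F_{\mathbf k}=\int\Big\{&a_\ell\Big|\operatorname{div}\boldsymbol\phi+\frac{2i\beta k_2}{a_\ell}\phi_2\Big|^2+a_t\Big|\operatorname{curl}\boldsymbol\phi-\frac{2i\beta k_1}{a_t}\phi_2\Big|^2\\
&+\Lambda|\phi_2|^2+\frac g2(n-n_0)^2+\frac{g_s}2S_z^2\Big\},
\end{aligned}\tag{6}
$$
where $\operatorname{curl}\boldsymbol\phi=\partial_1\phi_2-\partial_2\phi_1$ and
$$
\Lambda=\Delta-\frac{4\beta^2T}{a_\ell a_t},\qquad T=a_\ell k_1^2+a_tk_2^2 .
$$

It remains to find the sign of $\Lambda$. With $z=k_x+ik_y$, the lower branch has $e^{2i\eta}=-(z^2-k_*^2)/R$. Hence $(k_1+ik_2)^2=(k_*^2z^2-k^4)/R$. Using $R^2=k^4-2k_*^2\operatorname{Re}z^2+k_*^4$, we obtain
$$
k_1k_2=\frac{k_*^2k_xk_y}{R},\qquad T=ak^2-\beta\,\frac{R^2+k^4-k_*^4}{2R}, \tag{7}
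$$
$$
\Lambda=\frac{2\beta}{a_\ell a_tR}\left[aR-\beta(k^2+k_*^2)\right]\left[aR-\beta(k^2-k_*^2)\right]. \tag{8}
$$
The second bracket is positive, since $R\ge|k^2-k_*^2|$. The first has the sign of
$$
a^2R^2-\beta^2(k^2+k_*^2)^2=a_\ell a_t\left(|\mathbf k-\mathbf k_c|^2-\kappa^2\right)\left(|\mathbf k+\mathbf k_c|^2-\kappa^2\right).
$$
The two discs are disjoint, so $\Lambda\ge0$ is equivalent to Eq. (4).

In that case the flow is a global minimum of $\mathcal F_{\mathbf k}$. For $\Lambda>0$, Eq. (6) and the identity $\int|\nabla\boldsymbol\phi|^2=\int(|\operatorname{div}\boldsymbol\phi|^2+|\operatorname{curl}\boldsymbol\phi|^2)$ give
$$
\int\left[|\nabla\boldsymbol\phi|^2+|\phi_2|^2+(n-n_0)^2\right]\le C\,\mathcal F_{\mathbf k}(t=0)
$$
throughout the evolution, with $C$ independent of $L$. By the Poincaré inequality, a weakly perturbed flow stays close to the unperturbed one, up to a global phase. The Supplemental Material deduces the reality of the spectrum and proves that every other flow has a growing mode.

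Superfluidity with respect to static defects requires more. No excitation may have negative energy in the frame of the cavity, which means that the quadratic part $Q$ of $E-\mu N$ must be non-negative. This implies a real spectrum, so only the flows of Eq. (4) can qualify. In general either a phonon or a spin excitation of finite wave-vector may violate the condition first [6]. For the usual sign of the polariton interaction, the second possibility can be excluded.

*For $\alpha_2\le0$, a lower-branch flow strictly outside both rings satisfies the Landau criterion at all wavelengths if and only if*
$$
gn_0\ \ge\ 2T+\frac{32\beta^2k_*^4\,k_x^2k_y^2}{R^2\Lambda}. \tag{9}
$$
*On the rings, it does so if and only if $k_y=0$ and $gn_0\ge2T$.*

Put $\boldsymbol\phi=(\sqrt{n_0},0)+\boldsymbol\xi+i\boldsymbol\zeta$, with real $\boldsymbol\xi$ and $\boldsymbol\zeta$. Integration by parts gives
$$
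\begin{aligned}
\mathbf v\cdot(\mathbf P-N\mathbf k)&=2\int(\xi_1\mathbf v\cdot\nabla\zeta_1+\xi_2\mathbf v\cdot\nabla\zeta_2)\\
&=2\int\left[\xi_1(v_1\operatorname{div}\boldsymbol\zeta-v_2\operatorname{curl}\boldsymbol\zeta)-\zeta_2(v_2\operatorname{div}\boldsymbol\xi+v_1\operatorname{curl}\boldsymbol\xi)\right].
\end{aligned}
$$
We add this to the quadratic part of Eq. (6), whose interaction terms are $2gn_0\xi_1^2+2g_sn_0\zeta_2^2$. Completing the squares again yields
$$
\begin{aligned}
Q=\int\Big\{&a_\ell\Big(\operatorname{div}\boldsymbol\zeta+2k_1\xi_1+\frac{2\beta k_2}{a_\ell}\xi_2\Big)^2+a_t\Big(\operatorname{curl}\boldsymbol\zeta-2k_2\xi_1-\frac{2\beta k_1}{a_t}\xi_2\Big)^2\\
&+a_\ell\Big(\operatorname{div}\boldsymbol\xi-\frac{2ak_2}{a_\ell}\zeta_2\Big)^2+a_t\Big(\operatorname{curl}\boldsymbol\xi-\frac{2ak_1}{a_t}\zeta_2\Big)^2\\
&+W(\boldsymbol\xi)+(2g_sn_0-4T+\Lambda)\zeta_2^2\Big\},
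\end{aligned}\tag{10}
$$
where
$$
W(\boldsymbol\xi)=(2gn_0-4T)\xi_1^2-16\beta k_1k_2\,\xi_1\xi_2+\Lambda\xi_2^2 .
$$
By Eq. (7), the stated conditions say precisely that $W\ge0$. They imply $gn_0\ge2T$. Since $g_s\ge g$ for $\alpha_2\le0$, the last term of Eq. (10) is then non-negative as well, and $Q\ge0$.

Conversely, suppose that $W(\boldsymbol\xi^0)<0$. Take $\boldsymbol\xi=\boldsymbol\xi^0\cos(\varepsilon\mathbf b\cdot\mathbf r)$, $\zeta_1=\varepsilon^{-1}\sin(\varepsilon\mathbf b\cdot\mathbf r)$ and $\zeta_2=0$, and choose $\mathbf b$ to cancel the first two squares. The other two squares are $O(\varepsilon^2)$, so $Q<0$ for small $\varepsilon$. This proves the criterion.

The restriction $\alpha_2\le0$ is sharp. For $\alpha_2>0$, take $\mathbf k=k_{c2}\mathbf e_x$, where $k_1=\Lambda=0$, and a density such that $g_sn_0<2T<gn_0$. A wave in $(\xi_2,\zeta_2)$ directed along the flow, with wave-number $2\sqrt{a\beta}\,k/a_\ell$, cancels all four squares. It gives $Q<0$ although $W\ge0$.

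Equation (9) has two direct consequences. First, its right side diverges on the rings except at their axial points. At any density, an oblique flow therefore loses superfluidity before it reaches a ring. Second, on the axis the criterion reads $k^2\le m_\ell gn_0$ for $k\le k_{c1}$ and $k^2\le m_tgn_0$ for $k\ge k_{c2}$. The re-entrant Y-polarized superfluid of Ref. [1] thus occupies exactly the interval $k_{c2}\le k\le\sqrt{m_tgn_0}$. It exists only if the blue-shift $gn_0$ reaches $k_*^2/m_\ell$. This is about 1.9 meV for the values $m=4.5\times10^{-5}m_e$, $\Omega=0.2$ meV and $\beta=0.1$ meV $\mu$m$^2$ used there.

We finally ask what replaces the homogeneous flow inside a ring. Fix $N=n_0L^2$ and $\mathbf P=N\mathbf p$, where $\mathbf p$ is a wave-vector of the box with $|\mathbf p-\mathbf k_c|\le\kappa'<\kappa$. Equation (3) gives
$$
\begin{gathered}
E=N\left(v_cp_x-ak_*^2+\tfrac12gn_0\right)+\mathcal F_c,\\
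\mathcal F_c=\int\Big[(D\Psi)^\dagger(a+\beta\sigma_x)D\Psi+\frac g2(n-n_0)^2+\frac{g_s}2S_z^2\Big].
\end{gathered}\tag{11}
$$

*For large $L$, the minimum at fixed $N$ and $\mathbf P$ satisfies*
$$
C_1L\ \le\ \min\mathcal F_c\ \le\ C_2L, \tag{12}
$$
*where the positive constants depend only on $\kappa'$, $n_0$ and the parameters of Eqs. (1) and (2).*

For the upper bound, let $(p_x,\pm p_0)$ be the two points of the ring with abscissa $p_x$, and take
$$
\Psi=\sqrt{n_0/2}\;e^{i[p_xx+\theta(y)]}\left(e^{-i\eta(y)},\,e^{i\eta(y)}\right)^T .
$$
Set $\theta'=\pm p_0$ on two bands of widths $L(1\pm p_y/p_0)/2$. Let $\eta$ equal the polarization angle of the corresponding ring state in each band, with linear interpolation across two walls of width $1/\kappa$. This field is periodic and has $n=n_0$, $S_z=0$ and $\mathbf P=N\mathbf p$ exactly. Moreover, $D\Psi$ vanishes outside the walls and is bounded inside them, so $\mathcal F_c\le C_2L$. The lower bound, proved in the Supplemental Material, holds for all fields, including those containing vortices and half-vortices.

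The minimum is attained. Indeed, a minimizing sequence is bounded in the Sobolev space $H^1$. Along a weakly convergent subsequence, $N$, $\mathbf P$ and the interaction energy converge by compact embedding, and the kinetic energy is lower semicontinuous. The energies then converge too, so the convergence is strong. The same holds if the constraints are met only in the limit. The conservation laws therefore make the set of minimizers nonlinearly stable, which is the argument of Cazenave and Lions [10].

Equation (12) shows that no texture improves on two domain walls by more than a constant factor. A plane wave, a stripe pattern or a vortex lattice of fixed period has $\mathcal F_c\propto L^2$, with a coefficient that is nonzero by the lower bound. None of them is the ground state of a large sample. Furthermore, differentiating Eq. (3) shows that the mean velocity $\bar{\mathbf v}=N^{-1}\int\Psi^\dagger(\partial H_0/\partial\mathbf k)\Psi$ of a ground state obeys
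$$
|\bar v_j-v_c\delta_{jx}|=\frac2N\Big|\operatorname{Re}\int(D\Psi)^\dagger(a+\beta\sigma_x)\sigma_j\Psi\Big|\le2\sqrt{\frac{a_\ell\mathcal F_c}{N}}=O(L^{-1/2}).
$$
Throughout the disc, the fluid therefore moves along the crystallographic axis at the speed $v_c$, whatever its momentum and density.

To conclude, the gauge structure of a birefringent cavity extends to all momenta, and its exact Rashba ring determines the stability of the condensate. Lower-branch flows outside the rings are nonlinearly stable, and for $\alpha_2\le0$ they are superfluid precisely under Eq. (9). Inside, the ground state is a texture with a locked velocity. These results concern the conservative mean-field model in the parabolic approximation. The optimal constant in Eq. (12) and the full Landau boundary for $\alpha_2>0$ are not determined here.

## Supplemental Material

### Linearization and unstable flows

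Add to $\Psi_0$ the perturbation $\mathbf Ue^{i(\mathbf q\cdot\mathbf r-\omega t)}+\mathbf V^*e^{-i(\mathbf q\cdot\mathbf r-\omega^*t)}$. Equation (1) gives
$$
\omega\mathbf U=G(\mathbf q)\mathbf U+\tfrac12\Gamma(\mathbf U+\mathbf V),\qquad
-\omega\mathbf V=G(-\mathbf q)^*\mathbf V+\tfrac12\Gamma(\mathbf U+\mathbf V),
$$
$$
\Gamma=2\begin{pmatrix}\alpha_1n_+&\alpha_2\sqrt{n_+n_-}\\ \alpha_2\sqrt{n_+n_-}&\alpha_1n_-\end{pmatrix}.
$$
The matrix $\Gamma$ is real, non-negative and nonzero. It is positive definite when $n_+n_->0$. In the variables $\mathbf U\pm\mathbf V$, the frequencies are the roots of $\det\mathcal M=0$, where
$$
\mathcal M(\mathbf q,\omega)=\begin{pmatrix}K+\Gamma&B-\omega\\ B-\omega&K\end{pmatrix} \tag{S1}
$$
and, by Eq. (5),
$$
\begin{aligned}
K&=G(0)+aq^2+\beta(q_1^2-q_2^2)\sigma_x+\lambda\sigma_y,\qquad \lambda=2\beta(k_1q_2+k_2q_1),\\
B&=2a\,\mathbf k\cdot\mathbf q+2\beta(k_1q_1-k_2q_2)\sigma_x+2\beta q_1q_2\sigma_y .
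\end{aligned}
$$
Since $\mathcal M$ is Hermitian for real $\omega$, its determinant is a real quartic in $\omega$. Any non-real root therefore implies a growing mode.

Suppose that $\mathcal M(\mathbf q,\omega_0)\ge0$ for some real $\omega_0$. A mode $\mathbf w$ of frequency $\omega$ obeys $\mathcal M(\mathbf q,\omega_0)\mathbf w=(\omega-\omega_0)\Sigma\mathbf w$, where $\Sigma$ exchanges the two blocks. If $\omega$ were not real, both $\mathbf w^\dagger\Sigma\mathbf w$ and $\mathbf w^\dagger\mathcal M(\mathbf q,\omega_0)\mathbf w$ would vanish. Positivity would then give $\mathcal M(\mathbf q,\omega_0)\mathbf w=0$, and so $\mathbf w=0$. Hence the spectrum is real. This applies with $\omega_0=\mathbf v\cdot\mathbf q$ when $\Lambda\ge0$, by Eq. (6), and with $\omega_0=0$ when $Q\ge0$. The remaining flows fall into three classes.

**i) Lower branch, with $\Delta>0$ and $\Lambda<0$.** Use the eigenbasis of $\sigma_x$, in which $\Gamma=\operatorname{diag}(2gn_0,2g_sn_0)$. Dividing the third row and column of $\mathcal M(s\mathbf q,s\omega)$ by $s$, we find
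$$
\lim_{s\to0}\frac{\det\mathcal M(s\mathbf q,s\omega)}{s^2}=\Delta(\Delta+2g_sn_0)\Big[2gn_0\Big(a_\ell q_1^2+a_tq_2^2-\frac{\lambda^2}\Delta\Big)-(\omega-\mathbf v\cdot\mathbf q)^2\Big].
$$
For $\mathbf q\propto(k_2/a_\ell,k_1/a_t)$, the inner parenthesis equals $(a_\ell q_1^2+a_tq_2^2)\Lambda/\Delta<0$. The limit thus has non-real roots, which persist for small $s$ by Hurwitz's theorem. This is the negative-mass mechanism of Ref. [7].

**ii) $\Delta\le0$ and $\mathbf k\ne0$.** This covers the moving upper-branch and elliptical flows, and all flows at the magic points. The mechanism is a collision of modes of opposite energy, familiar from coupled condensates [11]. We must show that it cannot reduce to a harmless crossing.

Take $\mathbf q=s\mathbf e_1$ or $\mathbf q=s\mathbf e_2$, with $s>0$, choosing the axis so that $\lambda\neq0$. On this ray $B$ is real. Let $h(s)$ be the maximum over real $\omega$ of the lowest eigenvalue of $\mathcal M$. That eigenvalue tends to $-\infty$ as $|\omega|\to\infty$, locally uniformly in $s$, so $h$ is continuous.

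For small $s$, the diagonal block $K$ has a negative eigenvalue. This follows by continuity if $\Delta<0$, and from $K=\lambda\sigma_y+O(s^2)$ if $\Delta=0$. Thus $h(s)<0$. For large $s$, $h(s)>0$, because $K\ge a_ts^2-O(s)$ and $B=O(s)$. At $s_0=\sup\{s:h(s)<0\}$ there is therefore a real $\omega_0$ for which $\mathcal M$ is non-negative and singular.

We claim that its kernel is one-dimensional. Put $Z=B-\omega_0$, which is real and symmetric, and note that $K\ge0$.

If $K$ is singular, its null vector $\mathbf w$ is linearly independent of $\mathbf w^*$, because $\lambda\ne0$. A real matrix annihilating $\mathbf w$ must then vanish. Positivity of $\mathcal M$ forces $Z\mathbf w=0$, so $Z=0$. Also $\Gamma\mathbf w\ne0$, so $K+\Gamma>0$. The kernel is spanned by $(0,\mathbf w)$.

If $K>0$, the kernel has the same dimension as that of the Schur complement $K+\Gamma-ZK^{-1}Z$. Dimension two would require
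$$
K+\Gamma=ZK^{-1}Z .
$$
Since $Z\sigma_yZ=(\det Z)\sigma_y$, the imaginary part of this equation reads $\lambda=-\lambda\det Z/\det K$. Hence $\det Z=-\det K$, and taking determinants gives $\det(K+\Gamma)=\det K$. This is impossible for $K>0$ and nonzero $\Gamma\ge0$. The claim follows.

The lowest eigenvalue is therefore simple near $(s_0,\omega_0)$ and extends to an analytic function $e(s,\omega)$ of complex $\omega$. It vanishes at $(s_0,\omega_0)$. It does not vanish identically in $\omega$, since the determinant is a quartic. Choose $s_j\to s_0$ with $h(s_j)<0$. By Hurwitz's theorem, $e(s_j,\cdot)$ has a zero near $\omega_0$ for large $j$. This zero is not real, because $e(s_j,\omega)\le h(s_j)<0$ on the real axis. The flow is unstable.

**iii) $\Delta<0$ and $\mathbf k=0$.** The in-plane field is nonzero, so $n_+n_->0$ and $\Gamma>0$. For $\mathbf q=s\mathbf e_1$ we have $B=0$, and $\omega^2$ is an eigenvalue of $K(K+\Gamma)$. As $s$ grows, the lowest eigenvalue of $K$ goes continuously from $\Delta$ to $+\infty$. For some $s$ it is negative while $K+\Gamma>0$. Then $K(K+\Gamma)$ is similar to $(K+\Gamma)^{1/2}K(K+\Gamma)^{1/2}$, which has a negative eigenvalue. This completes the classification.

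### Lower bound on the energy of textures

We show that the in-plane pseudo-spin of a low-energy state is almost a curl-free unit vector field. We then adapt tools developed for the Aviles–Giga functional: the Jin–Kohn entropies [12], their use in compactness arguments [13], and their complex form due to Lorent and Peng [14].

By density we may take $\Psi$ smooth. Choose units with $\kappa=2$, identify plane vectors with complex numbers, and set $\partial=(\partial_x-i\partial_y)/2$. A bar now denotes complex conjugation, $\|\cdot\|$ the $L^2$ norm and $\langle\cdot\rangle$ the spatial mean. The constants $C$ do not depend on $L$ or $\Psi$.

Write $\Psi=\sqrt{n_0/2}\,e^{ik_cx}(u,w)^T$. The fields $u$ and $w$ are periodic up to a common constant phase, which cancels in all integrands below. The components of $D\Psi$ are proportional to
$$
f_1=\partial w+iu,\qquad f_2=\bar\partial u+iw .
$$
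Consequently
$$
F\equiv\int\left[|f_1|^2+|f_2|^2+(|u|^2-1)^2+(|w|^2-1)^2\right]\le C\mathcal F_c .
$$
We call a field *small* if its squared $L^2$ norm is at most $CF$. The anticommutator of $\sigma_j$ and $D$ gives $N(\mathbf p-\mathbf k_c)_j=\operatorname{Re}\int\Psi^\dagger\sigma_jD\Psi-\kappa\int S_j$. Hence
$$
\frac{\mathbf p-\mathbf k_c}{\kappa}=-\langle\bar uw\rangle+O(\sqrt F/L). \tag{S2}
$$

**i) Amplitudes.** Let $\mathbf J=\operatorname{Im}(\bar u\nabla u)$. For any continuously differentiable $\Phi$ with $\Phi(0)=0$,
$$
\operatorname{curl}\left[\Phi(|u|^2)\,\mathbf J/|u|^2\right]=2\Phi'(|u|^2)\left(|\partial u|^2-|\bar\partial u|^2\right). \tag{S3}
$$
Integration shows that $\int\chi|\partial u|^2=\int\chi|\bar\partial u|^2$ for every continuous weight $\chi(|u|)$. Take $\chi=\min\{1,(|u|-1)^2\}$. Since $\chi\le(|u|^2-1)^2$ and $\chi|w|^2\le2\chi+(|w|^2-1)^2$, we get
$$
\int\chi|\nabla u|^2=4\int\chi|\bar\partial u|^2\le8\int\chi\left(|w|^2+|f_2|^2\right)\le CF. \tag{S4}
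$$
The same estimate holds with $u$ and $w$ exchanged.

Now replace $u$ by $u\min\{1,2/|u|\}$, and likewise $w$. The changes in the fields are small, and by Eq. (S4) so are the changes in their gradients. Thus $f_1$, $f_2$, $|u|^2-1$ and $|w|^2-1$ remain small, and Eqs. (S2)–(S4) remain valid. We may therefore assume $|u|,|w|\le2$.

**ii) Gradients.** The bounded field $M=\bar uw$ obeys
$$
\partial M=i(|w|^2-|u|^2)+w\bar f_2+\bar uf_1 .
$$
Since $\|\bar\partial M\|=\|\partial M\|$, the field $\nabla M$ is small. So is $|M|^2-1$.

Next, write $\bar\partial|u|^2=X+Y$, where $X=\bar u\,\bar\partial u=-iM+\bar uf_2$ and $Y=u\,\bar\partial\bar u$. Equation (S3) with weight $|u|^2$ gives $\|X\|=\|Y\|$. Therefore
$$
\begin{aligned}
\big\|\bar\partial|u|^2\big\|^2&=2\operatorname{Re}\int X\,\partial|u|^2
=2\operatorname{Re}\int\left[i(|u|^2-1)\partial M+\bar uf_2\,\partial|u|^2\right]\\
&\le CF+C\sqrt F\,\big\|\bar\partial|u|^2\big\|,
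\end{aligned}
$$
and $\nabla|u|^2$ is small.

**iii) Vorticity.** We also have $X=\frac12\bar\partial|u|^2+\frac i2\mathbf J$, so $M+\mathbf J/2$ is small. Choose a smooth $\Phi$ with $\Phi(0)=0$ and $\Phi=1$ on $[1/4,\infty)$, and set $\tilde{\mathbf J}=\Phi(|u|^2)\mathbf J/|u|^2$. Then $|\tilde{\mathbf J}-\mathbf J|\le C\sqrt\chi\,|\nabla u|$, and Eq. (S3) gives $|\operatorname{curl}\tilde{\mathbf J}|\le C\chi|\nabla u|^2$. By Eq. (S4),
$$
\operatorname{curl}M=\nu+\operatorname{curl}\mathbf d,\qquad \|\nu\|_{L^1}\le CF, \tag{S5}
$$
where $\nu=-\frac12\operatorname{curl}\tilde{\mathbf J}$ and $\mathbf d=M+\tilde{\mathbf J}/2$ is small.

**iv) An approximate conservation law.** The relation $\partial M-\bar\partial\bar M=i\operatorname{curl}M$ implies
$$
\bar\partial M+\tfrac13\partial(M^3)=\bar\partial\left[M(|M|^2-1)\right]+2(1-|M|^2)\bar\partial M+iM^2\operatorname{curl}M .
$$
Insert Eq. (S5) and use $M^2\operatorname{curl}\mathbf d=\operatorname{curl}(M^2\mathbf d)-\nabla(M^2)\times\mathbf d$, where $\mathbf d$ is treated as a real vector. A product of two small fields has $L^1$ norm at most $CF$. Hence
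$$
\bar\partial M+\tfrac13\partial(M^3)=\tilde\nu+\operatorname{div}\tilde{\mathbf d},\qquad \|\tilde\nu\|_{L^1}\le CF, \tag{S6}
$$
where $\tilde{\mathbf d}$ is a small vector field with complex components.

**v) Inversion.** Put $U=M-\langle M\rangle$ and $V=(M^3-\langle M^3\rangle)/3$. On periodic functions of zero mean, $\mathcal B=\bar\partial^{-1}\partial$ preserves the $L^2$ norm. It is bounded on $L^4$ by the Calderón–Zygmund theorem [15]. The kernel of $\bar\partial^{-1}$ is bounded by $C/|\mathbf r|$, so its $L^{4/3}$ norm is at most $CL^{1/2}$. By scaling, these constants are independent of $L$.

Equation (S6) reads $U+\mathcal BV=\bar\partial^{-1}(\tilde\nu+\operatorname{div}\tilde{\mathbf d})$. Since $U$ and $V$ are bounded, the Hölder and Young inequalities give
$$
\begin{aligned}
\|U\|^2-\|V\|^2&=\operatorname{Re}\int\overline{(U-\mathcal BV)}\,(U+\mathcal BV)\\
&\le CL^{1/2}\|U-\mathcal BV\|_{L^4}\|\tilde\nu\|_{L^1}+C\|U-\mathcal BV\|\,\|\tilde{\mathbf d}\|\\
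&\le CL(F+\sqrt F).
\end{aligned}\tag{S7}
$$

**vi) Conclusion.** Let $\hat M=M/|M|$, with $\hat M=1$ where $M=0$. The difference $M-\hat M$ is small, so replacing $M$ by $\hat M$ changes the left side of Eq. (S7) by at most $CL\sqrt F$.

For two points, let $\delta=|\hat M(\mathbf r)-\hat M(\mathbf r')|\le2$. Then $|\hat M^3(\mathbf r)-\hat M^3(\mathbf r')|=\delta|3-\delta^2|$. Denoting the mean over both points by $\langle\!\langle\cdot\rangle\!\rangle$, the left side of Eq. (S7) becomes
$$
\frac{L^2}{18}\langle\!\langle\delta^4(6-\delta^2)\rangle\!\rangle\ \ge\ \frac{L^2}9\langle\!\langle\delta^2\rangle\!\rangle^2=\frac{4L^2}9\left(1-|\langle\hat M\rangle|^2\right)^2 .
$$
By Eq. (S2), $|\langle\hat M\rangle|=|\mathbf p-\mathbf k_c|/\kappa+O(\sqrt F/L)$. For every $\mathbf p$ in the disc we thus obtain
$$
\left(1-\frac{|\mathbf p-\mathbf k_c|^2}{\kappa^2}\right)^2L\ \le\ C(F+\sqrt F).
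$$
For $|\mathbf p-\mathbf k_c|\le\kappa'$ and large $L$, this forces $F\ge1$, and hence $\mathcal F_c\ge C_1L$. This is the lower bound in Eq. (12).
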